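\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}

\begin{document}
\title{Yang--Mills, Einstein Gravity, and the Virasoro Gauss Law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a covariant action, in any space-time dimension, whose Gauss law in two dimensions is the isotropy equation for the semi-direct product of the Virasoro algebra and an affine Lie algebra. The gravitational Lagrangian is polynomial: it is the determinant of the Ricci tensor of a volume preserving connection, with an optional torsion term. In two dimensions the constraints are first class and the Hamiltonian moves the field across coadjoint orbits. In every higher dimension the same action is exactly equivalent to Einstein gravity or, with the torsion term, to Einstein gravity and one scalar of positive kinetic energy. The second theory has a Newtonian limit in every dimension from three upward. This gives a consistent, ghost-free realization of the theory sought by Branson, Lano and Rodgers. We also show that their Gauss law is not first class in more than one space dimension, and we complete it for three or more.
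\end{abstract}

\section{Introduction}

The coadjoint orbits of the Virasoro and affine Lie algebras \cite{kirillov,witten} enter two dimensional physics in two ways. Motion along an orbit is governed by a geometric action, which is Polyakov's gravity for the first algebra and the WZW model for the second \cite{geometric}. Motion from one orbit to another needs a different theory, in which the coadjoint vector is a field and its isotropy equation is a Gauss law \cite{transverse,HR}. For an affine algebra this transverse theory is Yang--Mills theory. Branson, Lano and Rodgers (BLR) \cite{BLR,BRY} proposed a Virasoro counterpart, an action for a symmetric tensor on a background metric $g_{\mu\nu}$. It was meant to be covariant in any dimension $n$, to yield the isotropy equation as a constraint when $n=2$, and to have a Newtonian limit.

Later work showed how hard these demands are to combine. Kilic \cite{thesis,revisited} found that the BLR kinetic term does not preserve the Gauss law, and that the constraint is lost when the action is made covariant. His modified action is invariant only under spatial transformations. Thomas--Whitehead gravity \cite{TW} obtains covariance in every dimension by placing the coadjoint vector in a projective connection. But in the recent canonical analysis of its action on two dimensional Minkowski space \cite{BQR}, the constraints on this field are a second class pair and are not the isotropy equation. We know of no earlier action that has been shown both to have this equation as a first class constraint and to be a ghost-free theory of gravitation in higher dimensions.

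In this letter we show that the action
\begin{equation}
S=-\kappa^{1-n}\int d^nx\,\frac{\det \cR_{\mu\nu}}{\sqrt{-g}},
\qquad \cR_{\mu\nu}=R_{(\mu\nu)}(\Gamma)+\zeta\,W_{\mu\nu},
\label{affine}
\end{equation}
does both. Here $\Gamma$ is a linear connection that preserves the volume element $\sqrt{-g}$, the tensor $W_{\mu\nu}$ is quadratic in its torsion, and $\kappa\neq0$ and $\zeta$ are constants. Matter is added to the first order form of (\ref{affine}). Our results are as follows.
\begin{enumerate}
\item For $n=2$, an algebraic gauge choice reduces the action, with its Yang--Mills term, to a canonical theory of the coadjoint vector. The constraints are exactly the isotropy equations of the semi-direct product, and they are first class.
\item For $n\ge3$ and $\zeta=0$, the vacuum equations are Einstein's. For $\zeta>0$ or $\zeta<-n^2/4$, the theory is Einstein gravity coupled to one scalar of positive kinetic energy. Both statements hold at the full nonlinear level.
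\item In the second case, matter coupled to a single metric obeys an attractive Newtonian law for every $n\ge3$. This includes $n=3$, where Einstein's theory gives no static force.
\item The BLR Gauss law in $d=n-1\ge2$ space dimensions is not first class. For $d\ge3$, one added term makes it first class, and it is then the constraint of our theory.
\end{enumerate}
Newton's law can also be obtained for $n=2$, but only with a different coupling to matter. Our analysis is classical, and we do not claim that (\ref{affine}) is the only possible extension to higher dimensions.

Several ingredients are known. The gauge choice is that of Drinfeld and Sokolov \cite{DS}. The $SO(2,1)$ constraint algebra of the first order Einstein--Hilbert action in two dimensions was found by Kiriushcheva, Kuzmin and McKeon \cite{KKM}. The square root of the Ricci determinant is Eddington's Lagrangian \cite{eddington}. Fixing a volume element is the device of unimodular gravity \cite{unimodular}, which has also been applied to pure connection actions in four dimensions \cite{GN}. Torsion terms are known to induce kinetic terms for scalars \cite{RZ}. What is new is that one polynomial Lagrangian is both the Virasoro transverse action and a ghost-free theory of gravitation. In it the adjoint vector of the isotropy equation becomes a component of the inverse metric density.

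We begin from the coadjoint action in the conventions of \cite{BLR}. An adjoint vector $(\xi(\theta),\Lambda(\theta))$ acts on a quadratic differential $T(\theta)$ and a gauge potential $A(\theta)$ by
\begin{align}
\delta T&=q\xi'''+2T\xi'+T'\xi-\Tr(A\Lambda'),\label{codiff}\\
\delta A&=(\xi A)'+[\Lambda,A]-\Lambda'.\label{coaffine}
\end{align}
The constant $q\ne0$ is proportional to the central charge, and $\Tr$ is a positive invariant inner product on a compact Lie algebra. The isotropy equations are $\delta T=0=\delta A$. We reserve $\tr$ for the ordinary matrix trace. The signature is $(-+\cdots+)$, and total derivatives are dropped from Lagrangians.

\section{Construction of the Action}

We set $A=0$ until Section 3. We first find the Hamiltonian that the Gauss law allows in $1+1$ dimensions. Its form will suggest the covariant action, which we then examine in two dimensions and in higher dimensions.

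\subsection{The Gauss law and its Hamiltonian}

Let $X$ be conjugate to $T$, with $\{T(\theta),X(\tilde\theta)\}=\delta(\theta-\tilde\theta)$. The Gauss law is
\begin{equation}
G\equiv qX'''+2TX'+T'X=0 .
\label{gauss}
\end{equation}
Through $\delta_\xi=\{\int\xi G,\,\cdot\,\}$ it generates
\begin{equation}
\delta_\xi T=q\xi'''+2T\xi'+T'\xi,\qquad \delta_\xi X=\xi X'-\xi'X .
\label{trans}
\end{equation}
Equation (\ref{gauss}) has the classical first integral
\begin{equation}
C=TX^2+q\big(XX''-\tfrac12X'^2\big),\qquad C'=XG .
\label{C}
\end{equation}
(An alternative kinetic term in $1+1$ dimensions was already considered in \cite{thesis}, and we claim no novelty for $C$ itself.) From (\ref{trans}) we have $\delta_\xi X'=\xi X''-\xi''X$ and $\delta_\xi X''=\xi X'''+\xi'X''-\xi''X'-\xi'''X$. Substitution gives $\delta_\xi C=\xi C'$. Thus $C$ is a scalar and $X$ is a vector, so $G=C'/X$ is a quadratic differential:
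\begin{equation}
\delta_\xi G=\xi G'+2\xi'G,\qquad \delta_\xi\int C\,d\theta=\int\xi XG\,d\theta .
\label{firstclass}
\end{equation}
The Gauss law is therefore first class, and it is preserved by the Hamiltonian $\int C$.

It is useful to write these formulas with traceless matrices. Put $X^{11}=X$ and
\begin{equation}
\Gamma_1=\begin{pmatrix}0&T\\-\frac1{2q}&0\end{pmatrix},\qquad
\cE=\begin{pmatrix}X^{01}&-X^{00}\\X^{11}&-X^{01}\end{pmatrix}.
\label{DS}
\end{equation}
The entries of the traceless matrix $D_1\cE=\cE'+[\Gamma_1,\cE]$, with rows and columns numbered $0,1$, are
\begin{align}
(D_1\cE)^1{}_0&=X'-X^{01}/q,\nonumber\\
(D_1\cE)^0{}_0&=(X^{01})'+TX-X^{00}/2q,\label{entries}\\
(D_1\cE)^0{}_1&=-(X^{00})'-2TX^{01}.\nonumber
\end{align}
The first two vanish precisely when
\begin{equation}
X^{01}=qX',\qquad X^{00}=2q(qX''+TX),
\label{solve}
\end{equation}
and then
\begin{equation}
(D_1\cE)^0{}_1=-2qG,\qquad \det\cE=X^{00}X^{11}-(X^{01})^2=2qC .
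\label{detC}
\end{equation}

There is little freedom in the choice of Hamiltonian. Write $\approx$ for equality modulo $G$ and its derivatives.

\emph{Let $\cH$ be a polynomial in $T$, $X$ and their derivatives, with constant coefficients, that is even under $(\theta,X)\to(-\theta,-X)$. If $\{G,\int\cH\}\approx0$, then $\cH$ is a polynomial in $C$, up to the constraint and a total derivative.}

To prove this, give $T$, $X$ and $\partial_\theta$ the weights $2$, $-1$ and $1$. The condition on $\cH$ is homogeneous, so we may assume that $\cH$ has a definite weight $w$. The reflection symmetry makes $w$ even. By (\ref{trans}),
\[
\delta_\xi\cH=\xi\cH'+w\xi'\cH+\sum_{j\ge2}\xi^{(j)}\cH_j
\]
for certain polynomials $\cH_j$. Integration by parts gives $\{G,\int\cH\}=f'$, where $f=(1-w)\cH+J'$ and $J$ is a polynomial. Since $w\ne1$, it is enough to show that $f'\approx0$ makes $f$ weakly a polynomial in $C$.

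Modulo the constraint, the free variables are $T,T',T'',\dots$ and the three entries of $\cE$ given by (\ref{solve}). The latter obey $\cE'=-[\Gamma_1,\cE]$, which contains no derivative of $T$. If $T^{(k)}$, $k\ge0$, were the highest derivative of $T$ in $f$, the term $T^{(k+1)}\partial f/\partial T^{(k)}$ in $f'$ could not cancel. Hence $f=f(\cE)$. The equation $f'\approx0$ holds for every value of $T$, so $f$ is invariant under both off-diagonal generators of $sl(2,\mathbb R)$, and thus under the whole algebra. It is then a polynomial in $\det\cE=2qC$, as claimed.

In this class the only Hamiltonian quadratic in the momentum is a multiple of $\int C$. The BLR density $\frac12X^2$ is excluded, since on constant fields $G$ and all total derivatives vanish while $C=TX^2$. This agrees with \cite{thesis}.

\subsection{The covariant action}

Equation (\ref{detC}) shows that the Hamiltonian density is the determinant of a symmetric tensor $X^{\mu\nu}$. Equation (\ref{DS}) shows that $T$ is the component $\Gamma^0_{11}$ of a linear connection. Both objects exist in any dimension.

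Write $\nabla_\mu V^\alpha=\partial_\mu V^\alpha+\Gamma^\alpha_{\mu\beta}V^\beta$ and $(\Gamma_\mu)^\alpha{}_\beta=\Gamma^\alpha_{\mu\beta}$. We allow torsion and impose only that volume is preserved,
\begin{equation}
\Gamma^\alpha_{\mu\alpha}=\partial_\mu\log\sqrt{-g}.
\label{volume}
\end{equation}
The curvature, Ricci tensor and torsion are
\[
\cF_{\mu\nu}=\partial_\mu\Gamma_\nu-\partial_\nu\Gamma_\mu+[\Gamma_\mu,\Gamma_\nu],\qquad
R_{\nu\beta}=(\cF_{\alpha\nu})^\alpha{}_\beta,\qquad
\tau^\alpha_{\mu\nu}=\Gamma^\alpha_{\mu\nu}-\Gamma^\alpha_{\nu\mu}.
\]
The torsion term in (\ref{affine}) is
\begin{equation}
W_{\mu\nu}=\tau^\alpha_{\mu\beta}\tau^\beta_{\nu\alpha}-\tau^\alpha_{\mu\alpha}\tau^\beta_{\nu\beta}.
\end{equation}
For a torsion of pure trace type one finds
\begin{equation}
\tau^\alpha_{\mu\beta}=\delta^\alpha_\beta p_\mu-\delta^\alpha_\mu p_\beta
\quad\Longrightarrow\quad
W_{\mu\nu}=-(n-1)(n-2)\,p_\mu p_\nu .
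\label{W}
\end{equation}
Every torsion in two dimensions is of this type, so $W_{\mu\nu}$ vanishes identically there.

Define $\Phi$ by $\Phi^n=\det(X^{\mu\alpha}g_{\alpha\nu})$. The first order action is
\begin{equation}
S=\int d^nx\sqrt{-g}\,\Big[X^{\mu\nu}\cR_{\mu\nu}-(n-1)\kappa\,\Phi^{n/(n-1)}\Big].
\label{action}
\end{equation}
For $n\ge3$ we take $X^{\mu\nu}$ to be Lorentzian and $\Phi>0$. For $n=2$ the action is polynomial and $X^{\mu\nu}$ is unrestricted. Like the BLR action, (\ref{action}) is covariant in the presence of the background metric. Unlike it, (\ref{action}) depends on that metric only through its volume element.

In coordinates with $\sqrt{-g}=1$ we have $\Phi^n=-\det X$, and the $X$ equation is
\[
\cR_{\mu\nu}=\kappa\,\Phi^{n/(n-1)}(X^{-1})_{\mu\nu}.
\]
Its determinant gives $\Phi^{n/(n-1)}=-\det(\cR/\kappa)$, so $X^{\mu\nu}$ is determined algebraically. The Lagrangian then equals $\kappa\Phi^{n/(n-1)}$, which is (\ref{affine}). For $n\ge3$ this holds on the open set where $\cR_{\mu\nu}/\kappa$ is Lorentzian. For $n=2$ the $X$ equation is linear, and the result holds without restriction.

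\subsection{Two dimensions}

Work on a cylinder with coordinates $(x^0,x^1)=(t,\theta)$ in which $\sqrt{-g}=1$. The matrices $\Gamma_\mu$ are traceless by (\ref{volume}). With $\cF=\cF_{01}$, the Ricci tensor is
\[
R_{00}=-\cF^1{}_0,\qquad R_{01}=R_{10}=\cF^0{}_0,\qquad R_{11}=\cF^0{}_1 .
\]
Thus $X^{\mu\nu}\cR_{\mu\nu}=\tr(\cE\cF)$, with $\cE$ as in (\ref{DS}), and the Lagrangian is
\begin{equation}
L=\tr(\cE\cF)+\kappa\det\cE
=\tr(\cE\dot\Gamma_1)+\tr(\Gamma_0D_1\cE)+\kappa\det\cE .
\label{YM}
\end{equation}
Eliminating $\cE$ gives $L=\tr\cF^2/2\kappa$. So in two dimensions (\ref{affine}) is $SL(2,\mathbb R)$ Yang--Mills theory. It is invariant under $\Gamma_\mu\to M^{-1}\Gamma_\mu M+M^{-1}\partial_\mu M$ and $\cE\to M^{-1}\cE M$.

Consider the open set of fields with $q\,\Gamma^1_{10}<0$. Locally this is no restriction, since $\partial_1M$ can be chosen freely at a point. The transformation
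\[
M=\begin{pmatrix}z&r\\0&1/z\end{pmatrix},\qquad z>0,
\]
sends $\Gamma^1_{10}$ to $z^2\Gamma^1_{10}$ and $\Gamma^0_{10}$ to $\Gamma^0_{10}+z'/z-rz\,\Gamma^1_{10}$. A unique such $M$ therefore brings $\Gamma_1$ to the form (\ref{DS}), and it is found without solving a differential equation. The passage from the original fields to $(z,r)$ and the gauge fixed fields is a local, invertible change of variables. The action does not depend on $(z,r)$, so no field equation is lost by fixing this gauge in it.

In this gauge $\tr(\cE\dot\Gamma_1)=X\dot T$. The fields $\Gamma^0_{01}$ and $\Gamma^0_{00}$ multiply the first two entries in (\ref{entries}), and so impose (\ref{solve}). In turn, the equations for $X^{00}$ and $X^{01}$ determine these two multipliers algebraically. All four fields may be eliminated. With $\lambda=-2q\,\Gamma^1_{00}$, Eq.~(\ref{detC}) leaves
\begin{equation}
L=X\dot T+\lambda G+2q\kappa\,C .
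\label{reduced}
\end{equation}
\emph{Thus in two dimensions the covariant action reduces off shell to a canonical theory whose only constraint is the isotropy equation.} The constraint is first class and is preserved in time, by (\ref{firstclass}). The residual gauge transformations have parameter $-\cE/2q$, evaluated on (\ref{solve}) with $\xi$ in place of $X$. By (\ref{detC}) they act on $T$ as in (\ref{trans}).

The evolution crosses the orbits. For example, fields independent of $\theta$ obey $\dot X=2q\kappa X^2$ and $\dot T=-4q\kappa TX$. These equations have the solution $X=-1/(2q\kappa t)$, $T=T_1t^2$, which passes through all constant coadjoint vectors of one sign.

BLR regarded $T$ as a component of a true tensor, which transforms inhomogeneously only after gauge fixing. That picture also holds here. Let $\Delta_\mu$ be the difference between $\Gamma_\mu$ and the Levi-Civita connection of $g$. Then $T_{\mu\nu}=-q\tr(\Delta_\mu\Delta_\nu)$ is a symmetric tensor in any dimension. On the flat cylinder, in the gauge (\ref{DS}), its component $T_{11}$ equals $T$. The objection raised in \cite{revisited} does not apply, because the term $q\xi'''$ now comes from an $SL(2,\mathbb R)$ gauge transformation of this composite tensor.

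\subsection{Higher dimensions}

For $n\ge3$ define $\varphi=\log\Phi$ and two metrics,
\begin{equation}
\hat g^{\mu\nu}=X^{\mu\nu}/\Phi,\qquad \gamma_{\mu\nu}=e^{2\varphi/(n-2)}\hat g_{\mu\nu}.
\label{metrics}
\end{equation}
Then $\sqrt{-\hat g}=\sqrt{-g}$ and $\sqrt{-g}\,X^{\mu\nu}=\sqrt{-\gamma}\,\gamma^{\mu\nu}$. We allow a covariant matter action $S_m[\hat g,\psi]$ that does not contain $\Gamma$. In this subsection indices are moved with $\gamma$.

Write $\Gamma$ as the Levi-Civita connection of $\gamma$ plus a tensor $N^\alpha{}_{\mu\beta}$. Up to a divergence, $\gamma^{\mu\nu}\cR_{\mu\nu}=R(\gamma)+Q$, where
\begin{equation}
Q=N^\alpha{}_{\alpha\sigma}N^{\sigma\mu}{}_\mu-N_{\alpha\mu\beta}N^{\beta\alpha\mu}+\zeta\,W^\mu{}_\mu .
\end{equation}
Condition (\ref{volume}) becomes
\begin{equation}
N^\alpha{}_{\mu\alpha}=v_\mu,\qquad v_\mu\equiv-\frac n{n-2}\,\partial_\mu\varphi .
\label{v}
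\end{equation}
Split $N$ as
\[
N_{\alpha\mu\beta}=\mathring N_{\alpha\mu\beta}+\gamma_{\alpha\beta}a_\mu+\gamma_{\alpha\mu}b_\beta+\gamma_{\mu\beta}c_\alpha ,
\]
where all three traces of $\mathring N$ vanish. The traceless part and the trace part do not mix in $Q$, and (\ref{v}) restricts only the latter.

For the traceless part write $\mathring N=\mathring S+\frac12\mathring\tau$, with $\mathring S$ symmetric and $\mathring\tau$ antisymmetric in the last two indices. The form $\mathring N_{\alpha\mu\beta}\mathring N^{\beta\alpha\mu}$ is represented by the average of the two cyclic permutations of the indices. This operator commutes with every permutation, and its eigenvalues are $1$ and $-\frac12$. The form is therefore nondegenerate and does not mix $\mathring S$ with $\mathring\tau$. The contribution to $Q$ is
\[
-\mathring S_{\alpha\mu\beta}\mathring S^{\beta\alpha\mu}
-\big(\tfrac14+\zeta\big)\,\mathring\tau_{\alpha\mu\beta}\mathring\tau^{\beta\alpha\mu}.
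\]
For $\zeta\ne-\frac14$ the field equations give $\mathring N=0$.

For the trace part, direct contraction gives
\begin{align*}
N^\alpha{}_{\alpha\sigma}N^{\sigma\mu}{}_\mu&=(a+nb+c)\cdot(a+b+nc),\\
N_{\alpha\mu\beta}N^{\beta\alpha\mu}&=a^2+b^2+c^2+(n+1)(a\cdot b+b\cdot c+c\cdot a).
\end{align*}
The torsion has the form (\ref{W}) with $p=a-b$. Hence
\[
Q=(n-1)\big[b^2+n\,b\cdot c+c^2-(n-2)\zeta\,p^2\big].
\]
Condition (\ref{v}) reads $np+(n+1)b+c=v$. We solve it for $c$ and complete the squares:
\begin{align}
Q={}&(n-1)(n+2)\Big(b-\frac{v-np}2\Big)^2\nonumber\\
&-(n-1)(n-2)\left[\frac{n^2+4\zeta}4\Big(p-\frac{nv}{n^2+4\zeta}\Big)^2+\frac{\zeta\,v^2}{n^2+4\zeta}\right].
\end{align}
For $\zeta\ne-n^2/4$ the equations for $b$ and $p$ set both squares to zero. The connection is thus an auxiliary field, and its elimination leaves
\begin{equation}
Q=-Z\,(\partial\varphi)^2,\qquad Z=\frac{(n-1)\,n^2\,\zeta}{(n-2)(n^2+4\zeta)} .
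\label{Z}
\end{equation}
The coefficient $Z$ is positive exactly when $\zeta>0$ or $\zeta<-n^2/4$.

So far $\varphi$ is tied to $\gamma$ by the algebraic relation $\sqrt{-\gamma}\,e^{-n\varphi/(n-2)}=\sqrt{-g}$. As in unimodular gravity \cite{unimodular}, we treat them as independent and impose this relation with a multiplier $\ell(x)$. The action becomes $I+\int\ell\sqrt{-g}$, where
\begin{align}
I&=\int d^nx\sqrt{-\gamma}\,\big[R(\gamma)-Z(\partial\varphi)^2-U\big]
+S_m\big[e^{-2\varphi/(n-2)}\gamma,\psi\big],\label{einstein}\\
U&=(n-1)\kappa\,y+\ell\,y^{n-1},\qquad y=\exp\Big(-\frac{n\varphi}{(n-1)(n-2)}\Big).\nonumber
\end{align}
The functional $I$ contains no background field. Under a compactly supported diffeomorphism of $\gamma,\varphi,\psi$ and $\ell$, the action therefore changes only by $\int\sqrt{-g}\,\xi^\mu\partial_\mu\ell$. This must vanish on a solution, so $\ell$ is constant. The remaining equations are those of $I$ at that value of $\ell$, together with $\sqrt{-\hat g}=\sqrt{-g}$. Any solution of the equations of $I$ can be made to satisfy the last condition locally, by redefining one coordinate.

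\emph{Thus for $n\ge3$ and $\zeta\ne-\frac14,-\frac{n^2}4$, the solutions of (\ref{action}) are, locally and up to diffeomorphisms, exactly the solutions of (\ref{einstein}) with $\ell$ an arbitrary constant.}

If $\zeta=0$ and there is no matter, the $\varphi$ equation is $\kappa+\ell y^{n-2}=0$. Then $y$ is constant, $U=(n-2)\kappa y$, and $R_{\mu\nu}(\gamma)=\kappa y\,\gamma_{\mu\nu}$. These are Einstein's equations, with a cosmological constant of the sign of $\kappa$ and of arbitrary size.

If $Z>0$, then (\ref{einstein}) describes Einstein gravity with a canonical scalar. It has $\frac12n(n-3)+1$ degrees of freedom and no ghost. For $\kappa<0$ and $\ell>0$ the potential is bounded below and has a single critical point, its minimum. With $\ell=-\kappa$ this vacuum is anti-de Sitter space, with
\begin{equation}
\varphi=0,\qquad R_{\mu\nu}(\gamma)=\kappa\gamma_{\mu\nu},\qquad
m_\varphi^2=\frac{1}{2Z}\frac{d^2U}{d\varphi^2}=\frac{n^2|\kappa|}{2(n-1)(n-2)Z}>0 .
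\label{vacuum}
\end{equation}
In terms of $\hat g$ this is a Brans--Dicke theory \cite{BD} with a potential, and its parameter is $\omega=Z-\frac{n-1}{n-2}$. The parameter can be made as large as desired by taking $\zeta$ just below $-n^2/4$.

\subsection{The Gauss law in higher dimensions}

The number of degrees of freedom just found equals $\frac12d(d+1)-d$, with $d=n-1$. This is the number carried by a spatial symmetric tensor $T_{lm}$ subject to $d$ first class constraints. BLR proposed the constraints
\begin{equation}
G_a=X^{lm}\partial_aT_{lm}-2\partial_l(X^{lm}T_{am})-q\,\partial_a\partial_l\partial_mX^{lm},
\label{Ga}
\end{equation}
which reduce to $-G$ when $d=1$. In this subsection $X^{lm}$ denotes the spatial density conjugate to $T_{lm}$, space is a flat torus, and $\dv\xi=\partial_a\xi^a$.

\emph{For $d\ge2$ the constraints (\ref{Ga}) are not first class.} In smeared form they are
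\[
G[\xi]=\int X^{lm}\big({\cal L}_\xi T_{lm}+q\,\partial_l\partial_m\dv\xi\big).
\]
For any function $f$ we have $\partial_l\partial_m(\xi^k\partial_kf)={\cal L}_\xi(\partial\partial f)_{lm}+\partial_l\partial_m\xi^k\,\partial_kf$. Also $\dv[\xi,\eta]=\xi^k\partial_k\dv\eta-\eta^k\partial_k\dv\xi$. Together these give
\begin{equation}
\{G[\xi],G[\eta]\}=G[[\xi,\eta]]
+q\int X^{lm}\big(\partial_l\partial_m\eta^k\,\partial_k\dv\xi-\partial_l\partial_m\xi^k\,\partial_k\dv\eta\big).
\end{equation}
The point $T_{lm}=0$, $X^{lm}=\delta^{lm}+\epsilon\,\delta^l_1\delta^m_1\sin x^2$ satisfies $G_a=0$. For $\xi=\sin x^1\,\partial_2$ and $\eta=\sin x^1\sin x^2\,\partial_2$, the bracket at this point is $-q\epsilon\int(\sin x^1\sin x^2)^2\neq0$.

The defect can be repaired when $d\ge3$. A positive definite $X^{lm}$ then determines a metric $h_{lm}$ through $X^{lm}=\sqrt h\,h^{lm}$. Let $\bar\Gamma$ be its Christoffel symbols, and let
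\[
\cB=X^{lm}\big(\bar\Gamma^i_{lk}\bar\Gamma^k_{mi}-\bar\Gamma^k_{lm}\bar\Gamma^i_{ik}\big)
\]
be Einstein's first order Lagrangian for $h$. It vanishes identically when $d=1$.

\emph{For $d\ge3$ the constraints}
\begin{equation}
\tilde G_a=G_a+q\,\partial_a\cB
\label{completed}
\end{equation}
\emph{are first class, and they obey the algebra of vector fields.} To see this, put $s=\log\sqrt h$. Since $X^{lm}\bar\Gamma^k_{lm}=-\partial_lX^{lk}$, the usual splitting of the scalar curvature reads
\[
\sqrt h\,R(h)+\partial_k(X^{kl}\partial_ls)=\cB-\partial_l\partial_mX^{lm}.
\]
Consider the functional
\[
\Omega[X]=\int\sqrt h\,\big(sR(h)-\tfrac12h^{kl}\partial_ks\,\partial_ls\big).
\]
Under $\delta X={\cal L}_\xi X$ we have $\delta s=\xi^k\partial_ks+\dv\xi$, and only the second term changes $\Omega$. Hence
\[
\delta\Omega=\int\dv\xi\,\big[\sqrt h\,R(h)+\partial_k(X^{kl}\partial_ls)\big]
=\int\xi^a\partial_a\big(\partial_l\partial_mX^{lm}-\cB\big).
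\]
It follows that
\begin{equation}
\tilde G[\xi]=-\int P_{lm}\,{\cal L}_\xi X^{lm},\qquad P_{lm}=T_{lm}+q\,\frac{\delta\Omega}{\delta X^{lm}} .
\label{P}
\end{equation}
The map $(T,X)\to(P,X)$ is canonical, and (\ref{P}) is the standard generator of spatial diffeomorphisms in the new variables. This proves the claim.

These are the constraints of our theory. Take (\ref{einstein}) with $Z>0$, fixed $\ell$ and no matter, in a region where $\partial_\mu\varphi$ is timelike, and use $\varphi$ as the clock \cite{RS}. Let $h_{lm}$ be the metric induced by $\gamma$ on the slices of constant $\varphi$, with momentum $\pi^{lm}$. The Hamiltonian constraint determines the momentum of $\varphi$ algebraically, and so supplies a local, diffeomorphism invariant Hamiltonian. The only remaining constraint is $\int\pi^{lm}{\cal L}_\xi h_{lm}=0$. Under the point transformation $\pi^{lm}\delta h_{lm}=-P_{lm}\delta X^{lm}$ it becomes (\ref{P}), and hence (\ref{completed}).

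Equation (\ref{P}) also shows that for $d\ge3$ the constant $q$ can be removed by a canonical transformation. For $d=1$ the same formula gives $P=C/X^2$, which is singular at the zeros of $X$. We do not give a completion for $d=2$, where $X^{lm}$ does not determine $h_{lm}$.

\section{Matter Couplings}

Matter couples to the metric $\hat g$ of (\ref{metrics}). We first restore the gauge field, with the usual Lagrangian
\begin{equation}
L_A=-\frac{\sqrt{-g}}{4e^2}\,\hat g^{\mu\alpha}\hat g^{\nu\beta}\Tr(F_{\mu\nu}F_{\alpha\beta}).
\end{equation}
For $n\ge3$ this is an instance of $S_m$ in (\ref{einstein}), and it has positive energy. For $n=2$ it depends on $\hat g$ only through $\det\hat g=\det g$. It then equals $\Tr F_{01}^2/2e^2$ when $\sqrt{-g}=1$, and we use this expression for all $X^{\mu\nu}$. With $A=A_1$ and $DE=E'+[A,E]$, its first order form is
\[
\Tr(E\dot A)+\Tr(A_0\,DE)-\tfrac12e^2\Tr E^2 .
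\]

Add this to (\ref{reduced}), and call the gravitational variable of that equation $u$ instead of $T$. Write $G(u)$ and $C(u)$ for (\ref{gauss}) and (\ref{C}) in this variable. Now define
\begin{equation}
T=u+\tfrac12\Tr A^2,\qquad Y=XA-E .
\end{equation}
The first of these is the shift used in \cite{transverse}. Then $X\dot u+\Tr(E\dot A)=X\dot T-\Tr(Y\dot A)$, and substitution gives
\begin{align}
\cG_A&\equiv(XA)'+[Y,A]-Y'=DE,\\
\cG_T&\equiv qX'''+2TX'+T'X-\Tr(AY')=G(u)+\Tr(A\,DE).
\end{align}
With $\nu=\lambda A-A_0$, the complete two dimensional Lagrangian is
\begin{equation}
L=X\dot T-\Tr(Y\dot A)+\lambda\,\cG_T-\Tr(\nu\,\cG_A)+2q\kappa\,C(u)-\tfrac12e^2\Tr(XA-Y)^2 .
\end{equation}
\emph{Its constraints are the isotropy equations of (\ref{codiff}) and (\ref{coaffine}), with $(X,Y)$ as the adjoint vector.} They are first class and are preserved in time, because they are equivalent to $G(u)=0=DE$, and the pairs $(u,X)$ and $(A,E)$ decouple. Integration by parts gives
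\[
\int\big[\xi\,\cG_T-\Tr(\Lambda\cG_A)\big]=-\int\big[X\,\delta T-\Tr(Y\delta A)\big],
\]
so the constraints generate the full coadjoint action (\ref{codiff}), (\ref{coaffine}).

Next consider point particles, with $n\ge3$ and $Z>0$. Each has the action $-m\int ds_{\hat g}$, so all follow geodesics of the same metric. We linearize about (\ref{vacuum}), at distances small compared with $|\kappa|^{-1/2}$ and $m_\varphi^{-1}$, where $U$ can be neglected. For a static mass density $\rho$, put $\gamma_{00}=-1-2V_\gamma$. The field equations of (\ref{einstein}) are $R_{\mu\nu}-\frac12R\gamma_{\mu\nu}=\frac12\Theta_{\mu\nu}$, with $\Theta_{00}=\rho$ the only source at this order, together with the scalar equation. They give
\[
\nabla^2V_\gamma=\frac{n-3}{2(n-2)}\,\rho,\qquad 2Z\,\nabla^2\varphi=-\frac{\rho}{n-2}.
\]
By (\ref{metrics}), $\hat g_{00}=-1-2V$ with $V=V_\gamma-\varphi/(n-2)$. Slow particles therefore obey
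\begin{equation}
\ddot{\mathbf x}=-\nabla V,\qquad
\nabla^2V=\frac12\left[\frac{n-3}{n-2}+\frac1{(n-2)^2Z}\right]\rho .
\end{equation}
The bracket is positive for every $n\ge3$, so the force is attractive. For $n=3$ it is carried entirely by the scalar. Fermions are included for $n\ge3$ through the Dirac action of $\hat g$, with its Levi-Civita spin connection. This action does not contain $\Gamma$, so the derivation of (\ref{einstein}) is unchanged.

In two dimensions a point mass cannot couple to $\hat g$. The $\Gamma$ equation is then $D_\mu\cE=0$, which gives $[\cF,\cE]=0$ and hence $R_{\mu\nu}\propto\hat g_{\mu\nu}$. The $X$ equation then forces the traceless part of the matter stress tensor to vanish.

A Newtonian force is instead carried by the connection. On the flat plane, give each particle the action $-m_i\int ds_g+\int\tr(Q_i\Gamma_\mu)\,dx_i^\mu$, with an $sl(2,\mathbb R)$ charge $Q_i$ that is parallel transported along its path \cite{wong}. Take $Q_i=m_iQ_*$ for one constant matrix $Q_*$, and let $\sigma=\tr Q_*^2\ne0$. For $\Gamma_1=0$ and $\Gamma_0=-VQ_*/\sigma$ all commutators vanish, so the field equations close on this sector. The terms of the Lagrangian containing $V$ are $V'^2/(2\kappa\sigma)-\rho V$. Each particle thus has potential energy $m_iV$, and
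\begin{equation}
V''=-\kappa\sigma\,\rho .
\end{equation}
Since the trace form on $sl(2,\mathbb R)$ is indefinite, $Q_*$ can be chosen with $\kappa\sigma<0$. This is Newton's attractive law in one space dimension.

\begin{thebibliography}{99}
\bibitem{kirillov} A.A. Kirillov, Lect. Notes in Math. {\bf 970} (1982) 101.
\bibitem{witten} E. Witten, Commun. Math. Phys. {\bf 114} (1988) 1.
\bibitem{geometric} A. Alekseev and S. Shatashvili, Nucl. Phys. {\bf B323} (1989) 719; B. Rai and V.G.J. Rodgers, Nucl. Phys. {\bf B341} (1990) 119.
\bibitem{transverse} V.G.J. Rodgers, Phys. Lett. {\bf B336} (1994) 343; R.P. Lano and V.G.J. Rodgers, Nucl. Phys. {\bf B437} (1995) 45.
\bibitem{HR} R.J. Henderson and S.G. Rajeev, Class. Quantum Grav. {\bf 11} (1994) 1631.
\bibitem{BLR} T. Branson, R.P. Lano and V.G.J. Rodgers, Phys. Lett. {\bf B412} (1997) 253, hep-th/9610023.
\bibitem{BRY} T. Branson, V.G.J. Rodgers and T. Yasuda, {\em Interactions of a String Inspired Graviton Field}, hep-th/9812098.
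\bibitem{thesis} D. Kilic, {\em The Diffeomorphism Field}, Ph.D. thesis, University of Iowa (2018), arXiv:1907.06766.
\bibitem{revisited} D. Kilic, {\em The Diffeomorphism Field Revisited}, arXiv:1907.08850.
\bibitem{TW} S. Brensinger and V.G.J. Rodgers, {\em Dynamical Projective Curvature in Gravitation}, arXiv:1712.05394; S. Brensinger, K. Heitritter, V.G.J. Rodgers and K. Stiffler, Phys. Rev. {\bf D103} (2021) 044060.
\bibitem{BQR} E. Biedke, S. Quaid and V. Rodgers, {\em Constraint Analysis and Quantization of Anomalous 2-D Thomas--Whitehead Gravity}, arXiv:2603.06995.
\bibitem{DS} V.G. Drinfeld and V.V. Sokolov, J. Sov. Math. {\bf 30} (1985) 1975; A.M. Polyakov, Int. J. Mod. Phys. {\bf A5} (1990) 833.
\bibitem{KKM} N. Kiriushcheva, S.V. Kuzmin and D.G.C. McKeon, Mod. Phys. Lett. {\bf A20} (2005) 1895, hep-th/0501204.
\bibitem{eddington} A.S. Eddington, {\em The Mathematical Theory of Relativity} (Cambridge, 1924); E. Schr\"odinger, {\em Space-Time Structure} (Cambridge, 1950).
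\bibitem{unimodular} W. Buchm\"uller and N. Dragon, Phys. Lett. {\bf B207} (1988) 292; M. Henneaux and C. Teitelboim, Phys. Lett. {\bf B222} (1989) 195; J.J. Lopez-Villarejo, arXiv:1009.1023.
\bibitem{GN} S. Gielen and E. Nash, {\em Unimodular Pleba\'nski Gravity}, arXiv:2309.06333.
\bibitem{RZ} C. Rigouzzo and S. Zell, Phys. Rev. {\bf D106} (2022) 024015.
\bibitem{BD} C. Brans and R.H. Dicke, Phys. Rev. {\bf 124} (1961) 925.
\bibitem{RS} C. Rovelli and L. Smolin, Phys. Rev. Lett. {\bf 72} (1994) 446.
\bibitem{wong} S.K. Wong, Nuovo Cimento {\bf A65} (1970) 689.
\end{thebibliography}
\end{document}
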